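\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\CP{\mathbb{CP}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\cO{\mathcal O}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\val{\mathop{\rm val}}
\def\codim{\mathop{\rm codim}}
\def\eq#1{(\ref{#1})}
\begin{document}

\title{On the Euler characteristics of desingularizations of Calabi-Yau orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A {\it Calabi-Yau 3-fold} will mean here a normal projective complex 3-fold $Z$ with canonical singularities, trivial canonical sheaf and $H^1(\cO_Z)=0$. The basic singular examples are the {\it Calabi-Yau orbifolds} $X/G$, where $X$ is a compact K\"ahler 3-fold with a holomorphic volume form, $G$ is a finite group of automorphisms preserving this form, and $b^1(X/G)=0$. A {\it desingularization} of $Z$ is a nonsingular Calabi-Yau 3-fold $Y$ made by deforming $Z$ and then taking a crepant resolution. Either step may be trivial. All our resolutions are projective.

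Dixon, Harvey, Vafa and Witten \cite{DHVW} predicted from String Theory that a desingularization of $X/G$ should have Euler characteristic
\begin{equation}
\chi(X,G)=\frac1{|G|}\sum_{gh=hg}\chi(X^g\cap X^h),
\label{dhvw}
\end{equation}
and there are similar predictions $h^{p,q}(X,G)$ for the Hodge numbers. Crepant resolutions of $X/G$ always exist and have these invariants \cite{Roan,ItRe,Baty,BKR}. Other desingularizations need not. Vafa and Witten \cite{VaWi} smoothed $T^6/\Z_2^2$ to a manifold with $\chi=-224$, where \eq{dhvw} gives 96. Joyce \cite{Joyc1} traced such failures to the Weyl groups of the codimension two singularities. He found desingularizations of $T^6/\Z_4$ with $\chi=0,12,24,36$ and 48, where \eq{dhvw} gives 48, and asked what can be said in general about desingularizations that involve deformation.

We shall determine exactly when the String Theory formula holds. Our main result, Theorem \ref{orbthm}, is that
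\begin{quote}
{\it every desingularization $Y$ of a Calabi-Yau orbifold\/ $X/G$ satisfies $\chi(Y)\le\chi(X,G)$, with equality if and only if\/ $Y$ is a deformation of a crepant resolution of\/ $X/G$.}
\end{quote}
No assumption is made on the isotropy groups or on the deformation. We also give an exact formula for $\chi(X,G)-\chi(Y)$ as a sum of nonnegative local terms, one of which measures Joyce's Weyl group twisting.

The proof is not special to orbifolds. Passing from a crepant resolution of a Calabi-Yau 3-fold $Z$ to a smoothing of $Z$ is called a {\it geometric transition}. Theorem \ref{mainthm} shows that if each singularity of $Z$ is quotient, toric or compound Du Val, isolated or not, then a geometric transition through $Z$ strictly lowers the Euler characteristic, unless it is just a sequence of flops followed by a deformation.

The change in topology was known for several kinds of transition. Clemens \cite{Clem} computed it for nodes. Namikawa and Steenbrink \cite{NaSt} and Rossi \cite{Ross} treated small contractions, and Rossi also treated the contraction of one surface to a point. For a curve of singularities see Gross \cite{Gros} and Katz, Morrison and Plesser \cite{KMP}, and for recent work on nodes and del Pezzo cones see Wuebben \cite{Wueb}. A general orbifold has many singular curves, which meet at points that are not complete intersections, and it lies outside all these cases. Our argument needs no description of the deformations of such points.

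The inequality comes from comparing two perverse sheaves on the singular 3-fold. The case of equality is harder. The Weyl group monodromy along a curve could be nontrivial and yet be conjugate to the untwisted monodromy around each point, and then the Euler characteristic would not see it. We rule this out using the periods of the holomorphic volume form. These give a meromorphic 1-form on a cover of the curve, as in \cite{KMP,DDP}. The key step bounds the order of this form at the worst points of the curve in terms of the centralizer of a nilpotent element of a simple Lie algebra. Our description of such points by a path in a Levi subalgebra follows Katz and Morrison \cite{KaMo} and Collinucci et al.~\cite{CDSV}, who used it for isolated singularities.

Section 2 collects facts on Kleinian singularities and Weyl groups. In \S3 we reduce to the case of smoothings, and in \S4 we find the change in Euler characteristic. Section 5 studies compound Du Val singularities, and \S6 proves the main theorems. In \S7 we give a formula for the Hodge numbers of every desingularization of $T^6/\Z_2^2$. Section 8 answers a related question of Joyce about holonomy $Spin(7)$, and \S9 says what remains open.

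\section{Kleinian singularities and Weyl groups}

Let $\Phi$ be a root system of type $A$, $D$ or $E$, with simple Lie algebra $\g$, Cartan subalgebra $\h$ and Weyl group $W$. We need the following standard facts about the Kleinian singularity of type $\Phi$; see \cite{Brie,Slod,Kron,KaMo}.

\begin{itemize}
\item[$(i)$] Its semiuniversal deformation has base $\h/W$. The pullback to $\h$ has a simultaneous minimal resolution, which is topologically trivial, and $H_2$ of its fibres is the root lattice. This identification is canonical up to $W$. The surface over $\zeta\in\h$ has one singular point for each irreducible component of $\{\delta\in\Phi:\delta(\zeta)=0\}$, of that type, and the exceptional curves are simple roots for this subsystem.

\item[$(ii)$] There is a relative holomorphic volume form $\omega_0$ with $\int_\delta\omega_0=\delta(\zeta)$.

\item[$(iii)$] Take any deformation of a Kleinian singular point $s$ with a simultaneous resolution, a relative volume form $\omega$, and a holomorphic function $\phi$ on the total space. Then $\int_\delta\phi\,\omega=\phi_\delta\int_\delta\omega$ for each root $\delta$, where $\phi_\delta$ is holomorphic on the base and equals $\phi(s)$ at the base point.

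Indeed, $\int_\delta\phi\,\omega_0$ vanishes where $\delta(\zeta)=0$, as $\pm\delta$ is then a sum of exceptional curves. So it is divisible by $\delta(\zeta)$, and by weighted homogeneity the quotient equals $\phi(s)$ at 0. Write $\omega=u\omega_0$ and apply this to $\phi u$ and~$u$.

\item[$(iv)$] The function $D=\prod_{\delta\in\Phi}\delta(\zeta)$ is a reduced equation for the discriminant in $\h/W$. Suppose a disc maps to $\h/W$, and $D$ has $N$ zeros on it with multiplicity, none on the boundary. Then the monodromy of $\zeta$ around the boundary is a product of $N$ reflections. This also holds for reducible root systems. If the total space of the family over the disc is smooth, the order of each zero is the sum of the Milnor numbers of that fibre.
\end{itemize}

We also need to compare a diagram automorphism with its twists by the Weyl group. Let $\Delta$ be a root system in a Euclidean space $V$, not necessarily irreducible or spanning. Let $\sigma$ be an isometry of finite order preserving a system of positive roots, and let $\tau\in W(\Delta)\sigma$.

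If $v\in V^\tau$, choose $u\in W(\Delta)$ with $uv$ dominant. Then $\sigma uv$ is dominant and lies in the orbit $W(\Delta)v$, so $\sigma uv=uv$. Thus $V^\tau$ is covered by the finitely many subspaces $u^{-1}V^\sigma$, and lies in one of them. If $V^\tau=u^{-1}V^\sigma$ then $u\tau u^{-1}\sigma^{-1}\in W(\Delta)$ fixes the sum of the positive roots, so it is the identity, and no root vanishes on $V^\tau$.

In this last case, suppose two roots $\delta,\delta'$ have the same restriction to $V^\tau$. Averaging over $\tau$ shows that $\langle\tau^i\delta,\delta'\rangle>0$ for some $i$. Then $\tau^i\delta-\delta'$ is a root or zero. It vanishes on $V^\tau$, so it is zero. This proves the following well-known facts.

\begin{lem} We have $\dim V^\tau\le\dim V^\sigma$. If equality holds then $\tau$ is conjugate to $\sigma$ under $W(\Delta)$, no root vanishes on $V^\tau$, and two roots have the same restriction to $V^\tau$ if and only if they lie in one orbit of\/~$\tau$.
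\label{weyl}
\end{lem}

Now let $\Delta$ be irreducible of type $A$, $D$ or $E$, with rank $r$ and Coxeter number $h$, so that $|\Delta|=hr$. For a diagram automorphism $\sigma$, let $a=\codim V^\sigma$, and let $o$ be the number of orbits of $\sigma$ on $\Delta$. Let $d$ be the number of orbits $\{\delta,\sigma\delta\}$ for which $\delta+\sigma\delta$ is a root. For $\sigma\ne1$ these numbers are
\begin{center}
\begin{tabular}{l|ccccc}
$\Delta$, order of $\sigma$ & $A_{2n-1}$, 2 & $A_{2n}$, 2 & $D_n$, 2 & $E_6$, 2 & $D_4$, 3\\ \hline
$h$ & $2n$ & $2n+1$ & $2n-2$ & 12 & 6\\
$r-a$ & $n$ & $n$ & $n-1$ & 4 & 2\\
$o$ & $2n^2$ & $2n^2+2n$ & $2(n-1)^2$ & 48 & 12\\
$d$ & 0 & $2n$ & 0 & 0 & 0
\end{tabular}
\end{center}
Hence for every $\sigma$, including the identity,
\begin{equation}
o-d\le h(r-a),\qquad\text{with equality if and only if $d=0$.}
\label{orbits}
\end{equation}

\section{Desingularizations as smoothings}

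Let $Z$ be a Calabi-Yau 3-fold with a crepant resolution $\tilde Z$. Precisely, a desingularization of $Z$ is given by a flat projective family $\cZ\rightarrow T$ over a smooth pointed algebraic curve with $Z_0=Z$, and a projective morphism $\cY\rightarrow\cZ|_{T\setminus0}$ which is a crepant resolution on each fibre. Then $Y$ is a fibre of $\cY$. We freely shrink $T$ and make finite base changes.

Up to deformation of $Y$, this includes the processes considered in \cite{Joyc1}. As $H^2(\cO_Z)=0$, all small analytic deformations of $Z$ are projective and are parametrized by a Hilbert scheme. Also, a smoothing of a crepant partial resolution of $Z$ blows down to a deformation of~$Z$.

Conversely, a standard use of the minimal model program shows that every $Y$ is a smoothing of a partial resolution. Since $h^{2,0}(Y)=0$, after a base change we may assume that line bundles on $\cY$ span $H^2(Y,\Q)$. The 4-fold $\cZ$ is Gorenstein and canonical, and the pair $(\cZ,Z)$ is purely log terminal by inversion of adjunction \cite[\S\S5.3--5.4]{KoMo}. As $H^1(\cO_Z)=0$, we may assume that $K_\cZ$ is trivial.

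Extend $\cY$ to a projective resolution of $\cZ$, and run the minimal model program over $\cZ$ \cite{BCHM}. No step changes $\cY$, because $K_\cY$ is trivial. We get a $\Q$-factorial 4-fold $\cZ'\rightarrow\cZ$, which is crepant by the negativity lemma. An exceptional divisor lying over $Z$ would have discrepancy at most $-1$ for $(\cZ,Z)$, so there is none. Thus the central fibre $Z'$ is the strict transform of $Z$. The pair $(\cZ',Z')$ is purely log terminal, so $Z'$ is normal, and $Z'\rightarrow Z$ is crepant by adjunction.

Write $\rho$ for the Picard number, and let $A$ be relatively ample on $\cZ'$. A line bundle $B$ is numerically trivial on a fibre if and only if $B\cdot A^2=B^2\cdot A=0$ there, and this condition is the same on all fibres. Multiples of line bundles on $\cY$ extend to $\cZ'$ by $\Q$-factoriality. Line bundles on $Z'$ extend to nearby fibres as $H^2(\cO_{Z'})=0$. Hence $b^2(Y)=\rho(Z')$.

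Finally, a $\Q$-factorial terminalization $\tilde Z'$ of $Z'$ is also one of $Z$, so it is joined to $\tilde Z$ by flops over $Z$. By Koll\'ar \cite{Koll} it is smooth and has the same Hodge numbers as $\tilde Z$. We have shown:

\begin{thm} After a base change, $\cY$ extends to a smoothing $\cZ'\rightarrow T$ of a crepant partial resolution $Z'$ of\/ $Z$, with\/ $b^2(Y)=\rho(Z')$. There is a crepant resolution $\tilde Z'$ of\/ $Z'$ which is obtained from $\tilde Z$ by flops over~$Z$.
\label{redthm}
\end{thm}

\section{The change in the Euler characteristic}

In this section and the next, $\cZ\rightarrow T$ is a {\it smoothing} of $Z$ with general fibre $Y$, and $t$ is a local coordinate on $T$ at 0. Let $\pi:\tilde Z\rightarrow Z$ be a crepant resolution. For $x\in Z$ write $F_x=\pi^{-1}(x)$, and let $M_x$ be the Milnor fibre of $t$ at $x$.

We compare $R\pi_*\C[3]$ with the nearby cycle complex $\Psi=\psi_t\C[3]$. Their stalks at $x$ compute $H^*(F_x)$ and $H^*(M_x)$, and their hypercohomology groups are those of $\tilde Z$ and $Y$. Moreover $\Psi$ is a self-dual perverse sheaf. For these facts see \cite{BBD,Dimc}.

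Let $C=\coprod C_j$ be the normalization of the union of the singular curves of $Z$. Outside a finite set, $Z$ is locally the product of $\C$ with a smooth or Kleinian surface \cite{Reid}. Let $\Delta_j$ be the root system of the singularity along $C_j$, and write $\Delta_p=\Delta_j$ for $p\in C_j$. On a dense Zariski open set of $C_j$, the groups $H^2(F_x)$ and $H^2(M_x)$ form local systems $L_j$ and $L'_j$. We use the same symbols for their direct images on $C_j$ and on~$Z$.

Let $\sigma_p$ and $\tau_p$ be the monodromies of $L_j$ and $L_j'$ around $p\in C_j$. Then $\sigma_p$ is a diagram automorphism, as it permutes the exceptional curves. By \S2$(i)$ the two local systems are locally identified, uniquely up to $W(\Delta_j)$, so that $\tau_p\in W(\Delta_j)\sigma_p$. This is the general form of the Weyl group data of \cite[\S3]{Joyc1}. Let $a_p$ and $a_p'$ be the codimensions of the fixed spaces of $\sigma_p$ and $\tau_p$. Lemma \ref{weyl} gives $a'_p\ge a_p$.

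Outside a finite set $\pi$ is semismall, and $Z$ is a rational homology manifold. So the Decomposition Theorem gives
\begin{equation}
R\pi_*\C[3]\cong IC_Z\oplus\bigoplus_jL_j[1]\oplus\bigoplus_x\bigl(H_4(F_x)[1]\oplus H^3(F_x)\oplus H^4(F_x)[-1]\bigr).
\label{decomp}
\end{equation}
Here the summands supported at points are identified by duality and by the fact that the other summands have stalks in negative degrees only.

Now $b^4(F_x)$ is the number of prime divisors $E$ in $F_x$. Let $\hat E$ be a resolution of $E$, and $q(E)=\frac12b^1(\hat E)$ its irregularity. The map $H^3(F_x)\rightarrow\bigoplus H^3(\hat E)$ is surjective, and its kernel has weight less than 3. But $H^3(F_x)$ is pure, since by \eq{decomp} it is a quotient of $H^3(\tilde Z)$. Hence $b^3(F_x)=2\sum q(E)$.

The perverse sheaf $\Psi$ has a finite composition series, and its factors with positive-dimensional support can be read off outside a finite set. Thus in the Grothendieck group
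\begin{equation}
[\Psi]=[IC_Z]+\sum_j\bigl[L_j'[1]\bigr]+\sum_xn_x[\C_x],
\label{jh}
\end{equation}
for integers $n_x\ge0$, almost all zero. For example, $n_x=2$ at a node. Subtracting the Euler characteristics of \eq{decomp} and \eq{jh}, on stalks and then globally, we get:

\begin{thm} We have $\chi(\tilde Z)-\chi(Y)=\sum_{x\in Z}\bigl(\chi(F_x)-\chi(M_x)\bigr)$, where the sum is finite, and
\begin{equation}
\chi(F_x)-\chi(M_x)=\sum_{p\mapsto x}(a_p'-a_p)+n_x+2\sum_{E\subset F_x}\bigl(1-q(E)\bigr).
\label{defect}
\end{equation}
Here $a'_p\ge a_p$ and\/ $n_x\ge0$. In particular, if\/ $q(E)\le1$ for each divisor $E$ contracted to a point, then $\chi(Y)\le\chi(\tilde Z)$.
\label{defthm}
\end{thm}

\section{Compound Du Val singularities}

A singular point $x\in Z$ is {\it compound Du Val}, or {\it cDV}, if some hypersurface section through it is a Kleinian singularity. This holds if and only if $F_x$ contains no divisor \cite[\S5.3]{KoMo}. We now study \eq{defect} more closely at such points, working in the analytic topology. After a base change, we may assume that the monodromy of each $L_j'$ around $t=0$ is trivial.

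\subsection{A 1-form on a cover of the singular curves}

Let $\Omega$ be a relative holomorphic volume form on $\cZ$. Near a general point of $C_j$, choose a function $z$ on $\cZ$ restricting to a coordinate on $C_j$. The fibres of $(z,t)$ form a deformation of the singularity of type $\Delta_j$. Write $\Omega=dz\wedge\omega$, and put $b_\delta(z,t)=\int_\delta\omega$ for $\delta\in\Delta_j$.

As $Y$ is smooth, $b_\delta$ is not identically zero. Away from a discrete set of values of $z$ it is single-valued near $t=0$, so we may write
\[
b_\delta(z,t)\,dz=t^{k_\delta}\bigl(\beta_\delta+O(t)\bigr),
\]
where $\beta_\delta$ is a nonzero local 1-form on $C_j$. The exponents $k_\delta$ may differ from root to root.

Replacing $z$ by a function of $z$ does not change $\beta_\delta$. Suppose instead that we replace $z$ by $z+s\phi$, where $\phi$ vanishes on $C_j$. The rule for differentiating fibre integrals gives
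\[
\frac{\partial b_\delta}{\partial s}=-\frac{\partial}{\partial z}\int_\delta\phi\,\omega=-\frac{\partial(\phi_\delta b_\delta)}{\partial z},
\]
and $\phi_\delta$ vanishes on $t=0$ by \S2$(iii)$. So the leading term of $b_\delta$ is independent of $s$, and $\beta_\delta$ is independent of the choice of~$z$.

The roots in the dual of $L'_j$ form a covering of an open set of $C_j$. Let $B_j\rightarrow C_j$ be its smooth compactification, which has degree $|\Delta_j|$ and may be disconnected. The $\beta_\delta$ fit together into one 1-form $\beta$ on a dense open set of~$B_j$.

\subsection{The local model}

Let $x$ be a cDV point. Choose a function $z$ on $\cZ$ near $x$ such that $\{z=t=0\}$ is a Kleinian singularity, and let $\Phi,\g,\h,W$ be its data from \S2. Near $x$ the family $(z,t)$ is pulled back by a map $(\C^2,0)\rightarrow\h/W$. We write this map as a multivalued function $\zeta(z,t)\in\h$. For a Puiseux series in $z$, let $\val$ be its order, with $\val z=1$.

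Define $\Phi_0=\{\delta\in\Phi:\delta(\zeta(z,0))\equiv0\}$. The components of $\Phi_0$ correspond to the singular points of a nearby level set of $z$ in $Z$. So each $p\in C$ over $x$ contributes $e_p$ components of type $\Delta_p$, where $e_p$ is the order of $z$ at $p$.

Let $w\in W$ be the monodromy of the level sets of $z$ in $\tilde Z$. It carries $\zeta(z,0)$ to its continuation around $z=0$, and preserves the positive roots of $\Phi_0$. It permutes the $e_p$ components for $p$ cyclically, and $w^{e_p}$ acts on each of them as~$\sigma_p$.

First we compute $\chi(F_x)$. Let $U$ be the preimage in $\tilde Z$ of a small standard neighbourhood of $x$, and let $U_0=U\cap\{z=0\}$. Then $U_0$ is a crepant partial resolution of a Kleinian singularity \cite{Reid}, so it is a rational homology manifold with $H^1(U_0)=0$. As the divisor $U_0$ is principal, the Gysin sequence gives $H^2(U)\cong H^2(U\setminus U_0)$. The Wang sequence identifies this group with $\h^w$. Since $F_x$ is a point or a tree of rational curves, $\chi(F_x)=1+\dim\h^w$.

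Next write $D(\zeta(z,t))=t^mD_1(z,t)$ with $D_1(z,0)\not\equiv0$, and put $N=\val D_1(z,0)$. The function $z$ maps $M_x$ to a disc, and its general fibre has Euler characteristic $1+\dim\h$. By \S2$(iv)$ the Milnor numbers of the singular fibres add up to $N$. Hence $\chi(M_x)=1+\dim\h-N$, and
\begin{equation}
\chi(F_x)-\chi(M_x)=N-\codim\h^w.
\label{nw}
\end{equation}

For $\delta\in\Phi_0$, let $c_\delta(z)$ be the leading coefficient of $\delta(\zeta(z,t))$ in $t$. It is a meromorphic Puiseux series, because $\zeta$ is holomorphic on a finite cover of $(\C^2,0)$. We have $\Omega=u\,dz\wedge\omega_0$ for a unit $u$, so \S2$(ii)$ and $(iii)$ give
\begin{equation}
\beta_\delta=u|_C\cdot c_\delta\,dz.
\label{betac}
\end{equation}
In particular $\beta$ is meromorphic over $x$. Let $\nu_p$ be the order at $p$ of the section $\prod_{\delta\in\Delta_p}\beta_\delta$ of $K_C^{\otimes|\Delta_p|}$. Now $D_1(z,0)$ is the product of the $c_\delta$ for $\delta\in\Phi_0$ and the $\delta(\zeta(z,0))$ for $\delta\notin\Phi_0$. So \eq{nw} becomes
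\begin{gather}
\chi(F_x)-\chi(M_x)=\epsilon_x+\sum_{p\mapsto x}\nu_p,\qquad\text{where}
\label{nueq}\\
\epsilon_x=\sum_{\delta\notin\Phi_0}\val\delta(\zeta(z,0))-\codim\h^w-\sum_{p\mapsto x}(e_p-1)|\Delta_p|.
\nonumber
\end{gather}
The number $\epsilon_x$ does not involve the smoothing, and it vanishes where $Z$ is locally a product. The $\nu_p$ on $C_j$ add up to the degree of $K_{C_j}^{\otimes|\Delta_j|}$, which proves:

\begin{thm} If all singular points of\/ $Z$ are cDV, and\/ $C_j$ has genus $g_j$, then
\[
\chi(\tilde Z)-\chi(Y)=\sum_j(2g_j-2)|\Delta_j|+\sum_x\epsilon_x.
\]
\label{cdvthm}
\end{thm}

\subsection{Points where the Euler characteristic does not change}

Suppose now that $\chi(M_x)=\chi(F_x)$, so that $N=\codim\h^w$. We shall show in three steps that $\beta$ cannot vanish over~$x$.

\medskip\noindent{\it Step 1: reduction to a Levi subalgebra.}
Work on a small bidisc, and let $w'$ be the monodromy of $\zeta(z,t)$ around the boundary of the $z$-disc, for fixed general $t\ne0$. Letting $t\rightarrow0$ shows that $w'\in W(\Phi_0)w$. The element $(w')^{e_p}$ acts on each component of $\Phi_0$ belonging to $p$ as~$\tau_p$.

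Because of our base change, $\zeta$ is branched only along $\{D_1=0\}$. By the Zariski--van Kampen theorem its monodromy group is generated by loops around the zeros of $D_1$ in the chosen $z$-disc. Applying \S2$(iv)$ at each zero, we find reflections $s_1,\dots,s_N$ with product $w'$, which generate a group containing the whole monodromy group.

The common fixed space $\mathfrak a$ of the $s_i$ lies in $\h^{w'}$, and has dimension at least $\dim\h-N=\dim\h^w$. By Lemma \ref{weyl} we must have $\mathfrak a=\h^{w'}$, and equality holds in that lemma for $\Phi_0,w,w'$. In particular no root of $\Phi_0$ vanishes on $\mathfrak a$, and each $\tau_p$ is conjugate to $\sigma_p$ under the Weyl group.

Let $\mathfrak l$ be the centralizer of $\mathfrak a$ in $\g$. This is a Levi subalgebra whose Weyl group $W_{\mathfrak l}$ is the pointwise stabilizer of $\mathfrak a$. Its centre is exactly $\mathfrak a$, since $w'\in W_{\mathfrak l}$. The monodromy of $\zeta$ lies in $W_{\mathfrak l}$, so $\zeta$ defines a holomorphic map $(\C^2,0)\rightarrow\h/W_{\mathfrak l}$.

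\medskip\noindent{\it Step 2: the order of\/ $\beta$.}
For $\lambda\in\mathfrak a^*$ let $\Phi(\lambda)$ be the set of roots restricting to $\lambda$, and put $f_\lambda=\prod_{\delta\in\Phi(\lambda)}\delta(\zeta)$. Each $f_\lambda$ is a holomorphic function of $(z,t)$, and their product is $t^mD_1$.

The function $f_0$ is the discriminant for $W_{\mathfrak l}$, and $f_0(z,0)\not\equiv0$ as $\Phi(0)\cap\Phi_0=\emptyset$. By \S2$(iv)$ applied to $W_{\mathfrak l}$, the element $w'$ is a product of $\val f_0(z,0)$ reflections. So $\val f_0(z,0)\ge\codim\mathfrak a=N$. Thus $f_0$ accounts for all of $D_1$, and for $\lambda\ne0$ the function $f_\lambda$ is a power of $t$ times a unit. Taking its leading coefficient in $t$ gives
\[
\sum_{\delta\in\Phi(\lambda)\cap\Phi_0}\val c_\delta=-m_\lambda,\qquad\text{where}\quad m_\lambda=\sum_{\delta\in\Phi(\lambda)\setminus\Phi_0}\val\delta(\zeta(z,0)).
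\]

The points of $\coprod B_j$ over $x$ correspond to the orbits of $w'$ on $\Phi_0$. By Lemma \ref{weyl}, these orbits are the nonempty sets $\Phi(\lambda)\cap\Phi_0$. If such an orbit has $k$ elements, then $z^{1/k}$ is a coordinate at the corresponding point $y_\lambda$, and $\val c_\delta=-m_\lambda/k$ on the orbit. So by \eq{betac},
\begin{equation}
\mathop{\rm ord}\nolimits_{y_\lambda}\beta=k-1-m_\lambda.
\label{ordeq}
\end{equation}

\medskip\noindent{\it Step 3: a lower bound for $m_\lambda$.}
Compose $\zeta(z,0)$ with the Kostant section $\h/W_{\mathfrak l}\rightarrow\mathfrak l$ of \cite{Kost}, to get a holomorphic path $\xi(z)$ in $\mathfrak l$. Then $\xi(0)$ is a principal nilpotent element of $\mathfrak l$. For small $z\ne0$ the element $\zeta(z,0)$ is regular in $\mathfrak l$, so $\xi(z)$ is conjugate to it under the Levi subgroup.

Let $\g_\lambda$ be the $\lambda$-weight space of $\mathfrak a$ in $\g$, and put $R_\lambda=\g_\lambda\otimes\C\{z\}$. The Killing form makes $R_{-\lambda}$ the dual of $R_\lambda$. Let $K_\lambda$ be the kernel of $\mathop{\rm ad}\xi$ on $R_\lambda$, which has rank $k$, and let $I_\lambda$ be the saturation of the image. Then $K_\lambda\cap I_\lambda=0$, and $K_{-\lambda}$ is the annihilator of~$I_\lambda$.

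The determinant of $\mathop{\rm ad}\xi$ on $R_\lambda/K_\lambda$ has order $m_\lambda$, and the cokernel of this map surjects onto $R_\lambda/(K_\lambda+I_\lambda)$. The length of the last module is the order of the determinant of the pairing $K_\lambda\times K_{-\lambda}\rightarrow\C\{z\}$. Therefore
\begin{equation}
m_\lambda\ge k-(\text{the rank of this pairing at $z=0$}).
\label{rankeq}
\end{equation}

At $z=0$, both $K_\lambda$ and $K_{-\lambda}$ lie in the centralizer of $\xi(0)$ in $\g$. Extend $\xi(0)$ to an $\mathfrak{sl}_2$-triple in $\mathfrak l$, taken to be zero if $\mathfrak l=\h$. The centralizer of $\xi(0)$ is then $\mathfrak c\oplus\mathfrak u$, where $\mathfrak c$ is the reductive centralizer of the triple, and $\mathfrak u$ has positive weights for the semisimple element of the triple \cite[\S3.4]{CoMc}. So $\mathfrak u$ is orthogonal to $\mathfrak c\oplus\mathfrak u$, and the rank in \eq{rankeq} is at most $\dim(\mathfrak c\cap\g_\lambda)$.

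Since the triple is principal in $\mathfrak l$, we have $\mathfrak c\cap\mathfrak l=\mathfrak a$. That is, $\mathfrak a$ is a Cartan subalgebra of $\mathfrak c$. So $\mathfrak c\cap\g_\lambda$ has dimension 1 if $\lambda$ is a root of $\mathfrak c$, and 0 otherwise. By \eq{ordeq} and \eq{rankeq}, the form $\beta$ has order at most 0 at $y_\lambda$, and it has a pole there unless $\lambda$ is a root of~$\mathfrak c$.

Finally, suppose that $\delta$ and $\delta+\tau_p\delta$ are both roots in $\Delta_p$. They restrict to $\lambda$ and $2\lambda$ for some $\lambda$. These cannot both be roots of $\mathfrak c$, whose root system is reduced, so $\beta$ has a pole at $y_\lambda$ or at $y_{2\lambda}$. Writing $o_p,d_p$ for the numbers attached to $\sigma_p$ in \S2, we have proved:

\begin{prop} Let\/ $x$ be a cDV point with\/ $\chi(M_x)=\chi(F_x)$, and let\/ $p\in C_j$ lie over $x$. Then $\tau_p$ is conjugate to $\sigma_p$ under $W(\Delta_j)$. The form $\beta$ has no zeros over $p$, and has at least\/ $d_p$ poles over~$p$.
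\label{local}
\end{prop}

\subsection{Curves along which the Euler characteristic does not change}

Suppose that Proposition \ref{local} applies at every point of $C_j$. Let $g$ be the genus of $C_j$, and let $r,h$ be the rank and Coxeter number of $\Delta_j$. Let $P$ be the total order of the poles of $\beta$ on $B_j$. There are no zeros, and $B_j$ has $o_p$ points over $p$, so the Riemann--Hurwitz formula gives
\[
-P=(2g-2)hr+\sum_p(hr-o_p).
\]
Using \eq{orbits} and $P\ge\sum d_p$, we find that
\begin{equation}
h\Bigl((2g-2)r+\sum_pa_p\Bigr)\le\sum_pd_p-P\le0.
\label{rh}
\end{equation}

Assume that $H^0(C_j,L_j')=0$. Then $H^2(C_j,L'_j)=0$ by duality. As $a'_p=a_p$, the bracket in \eq{rh} equals $\dim H^1(C_j,L'_j)$, and so it is nonnegative. Thus $H^1(C_j,L_j')=0$, and both inequalities are equalities. By \eq{orbits} all the $d_p$ vanish, so $P=0$ and $\beta$ is holomorphic.

Let $\hat C\rightarrow C_j$ be the Galois cover trivializing $L_j'$, with group $\Gamma$. Let $k_0$ be the least of the exponents $k_\delta$. The coefficient of $t^{k_0}$ in $b_\delta\,dz$ depends linearly on $\delta$, and for each root it is either $\beta_\delta$ or zero. It therefore defines a nonzero $\Gamma$-equivariant map from the root lattice to $H^0(\hat C,K_{\hat C})\subset H^1(\hat C,\C)$. But the space of equivariant maps from the root lattice to $H^1(\hat C,\C)$ is $H^1(C_j,L_j')=0$. This contradiction proves:

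\begin{prop} Suppose that every point\/ $x$ in the image of\/ $C_j$ is cDV and has $\chi(M_x)=\chi(F_x)$. Then $H^0(C_j,L_j')\ne0$.
\label{global}
\end{prop}

\section{When the String Theory formulae hold}

Let $Z$ be a Calabi-Yau 3-fold with a crepant resolution $\tilde Z$, and suppose that
\begin{equation}
\text{every divisor $E\subset\tilde Z$ contracted to a point of $Z$ has $q(E)=0$.}
\label{tame}
\end{equation}
This is a local condition on $Z$, as all crepant resolutions contain the same divisors up to birational equivalence. It holds at cDV points, where there are no such divisors, and at toric points, where they are toric. It holds at quotient singularities, because a crepant resolution of $\C^3/G$ retracts onto the fibre over 0 and has no odd cohomology \cite{ItRe,Baty}.

Let $Y$ be any desingularization of $Z$, and take $Z'$ and $\tilde Z'$ from Theorem \ref{redthm}. Then \eq{tame} holds for $Z'$ too, so Theorem \ref{defthm} gives $\chi(Y)\le\chi(\tilde Z')=\chi(\tilde Z)$. Also $h^{1,1}(Y)=\rho(Z')\le\rho(\tilde Z')=h^{1,1}(\tilde Z)$, with equality if and only if $Z'=\tilde Z'$.

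Suppose that $\chi(Y)=\chi(\tilde Z)$. We claim that again $Z'=\tilde Z'$. We use the notation of \S4 for the smoothing of $Z'$. Every term in \eq{defect} must vanish. So no divisor is contracted to a point, all singular points of $Z'$ are cDV, and $n_x=0$ and $\chi(M_x)=\chi(F_x)$ for all~$x$.

Since $\Psi$ has no composition factors supported at points, it is the intermediate extension of its restriction to the complement of any finite set. Choose this complement to be a rational homology manifold on which the $L_j'$ are locally constant. There $\C[3]$ is self-dual, and the natural map $\C[3]\rightarrow\Psi$ is split by its dual. Hence $\Psi\cong IC_{Z'}\oplus\bigoplus L'_j[1]$, and
\[
\rho(Z')=b^2(Y)=\dim IH^2(Z')+\sum_j\dim H^0(C_j,L'_j).
\]
Let $e$ be the number of exceptional divisors of $\tilde Z'\rightarrow Z'$. By \eq{decomp} we have $\dim IH^2(Z')=\rho(\tilde Z')-e$. This is at least $\rho(Z')$, since the exceptional divisors are independent modulo classes pulled back from $Z'$. So $\rho(\tilde Z')-e=\rho(Z')$, and $H^0(C_j,L_j')=0$ for all $j$. By Proposition \ref{global} there can be no curves $C_j$ at all. Then $e=0$ and $\rho(\tilde Z')=\rho(Z')$, so $Z'=\tilde Z'$ as claimed.

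If $Z'=\tilde Z'$ then $\cZ'\rightarrow T$ is a smooth family joining $Y$ to a crepant resolution of $Z$. Conversely, all crepant resolutions and their deformations have the same Hodge numbers. This completes the proof of our main theorem.

\begin{thm} Let\/ $Z$ be a Calabi-Yau 3-fold with a crepant resolution $\tilde Z$ satisfying \eq{tame}, and let\/ $Y$ be any desingularization of\/ $Z$. Then $\chi(Y)\le\chi(\tilde Z)$ and\/ $h^{1,1}(Y)\le h^{1,1}(\tilde Z)$, and the following are equivalent:
\begin{itemize}
\item[$(i)$] $\chi(Y)=\chi(\tilde Z)$;
\item[$(ii)$] $h^{1,1}(Y)=h^{1,1}(\tilde Z)$;
\item[$(iii)$] after a finite base change, $\cY$ extends over $0\in T$ to a simultaneous crepant resolution of\/ $\cZ\rightarrow T$;
\item[$(iv)$] $Y$ is deformation equivalent to a crepant resolution of\/~$Z$.
\end{itemize}
\label{mainthm}
\end{thm}

An orbifold $X/G$ has a projective crepant resolution \cite{BKR}, with Euler characteristic $\chi(X,G)$ and Hodge numbers $h^{p,q}(X,G)$. So we deduce:

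\begin{thm} Every desingularization $Y$ of a Calabi-Yau orbifold\/ $X/G$ has $\chi(Y)\le\chi(X,G)$ and\/ $h^{1,1}(Y)\le h^{1,1}(X,G)$. If\/ $Y$ is deformation equivalent to a crepant resolution of\/ $X/G$ then both are equalities, and otherwise both are strict. The difference $\chi(X,G)-\chi(Y)$ is the sum of the numbers \eq{defect} over the points of the partial resolution $Z'$ of Theorem~\ref{redthm}.
\label{orbthm}
\end{thm}

We can also compare $h^{2,1}$ under a further hypothesis. Call a singular curve {\it equisingular} if $Z$ is locally the product of $\C$ and a Kleinian singularity at every one of its points. Suppose that each exceptional divisor with $q(E)>0$ maps onto an equisingular curve. This implies \eq{tame}. It also passes to $Z'$, which is again locally a product over such curves. So we may assume that $Y$ is a smoothing of $Z$ with $b^2(Y)=\rho(Z)$.

Near an equisingular curve $C_j$ the map $\C[3]\rightarrow\Psi$ splits, as above. Hence $\Psi=\Psi_0\oplus\bigoplus\Psi_j$, where $\Psi_j$ is a perverse sheaf on the equisingular curve $C_j$, and $\C_Z[3]$ maps into $\Psi_0$. The natural map $H^3(Z)\rightarrow H_3(Z)$ factors through $\mathbb H^0(\Psi_0)$. It also factors as a surjection onto $IH^3(Z)$ followed by an injection, because the cone of $\C_Z[3]\rightarrow IC_Z$ is supported at finitely many points and in negative degrees. So
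\begin{align*}
b^3(Y)&\ge\dim IH^3(Z)+\textstyle\sum_j\dim\mathbb H^0(\Psi_j),\\
b^3(\tilde Z)&=\dim IH^3(Z)+\textstyle\sum_j\dim H^1(C_j,L_j).
\end{align*}
The second line is from \eq{decomp}. Both sums run over the equisingular curves, since $\dim H^1(C_j,L_j)$ is twice the sum of the irregularities of the divisors over~$C_j$.

Let $C_j$ be equisingular, with $g,r,h$ as in \S5.4. Then $\dim H^1(C_j,L_j)\le2gr$, which settles the case $g=0$. By \eq{nueq}, the nonnegative numbers $\chi(F_x)-\chi(M_x)$ add up to $(2g-2)hr$ along $C_j$. So if $g\ge2$ then
\[
\dim\mathbb H^0(\Psi_j)\ge\chi(\Psi_j)=(2g-2)(r+hr)\ge2gr.
\]
If $g=1$ then these numbers all vanish, so $\Psi_j=L'_j[1]$, and $\mathbb H^{-1}(\Psi_j)\ne0$ by Proposition \ref{global}. This is impossible, as $H^2(Y)$ is spanned by classes from $Z$, which lie in $\mathbb H^{-1}(\Psi_0)$. We conclude:

\begin{thm} If every exceptional divisor of\/ $\tilde Z\rightarrow Z$ with\/ $q(E)>0$ maps onto an equisingular curve, then $h^{2,1}(Y)\ge h^{2,1}(\tilde Z)$ for every desingularization $Y$ of\/~$Z$.
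\label{h21thm}
\end{thm}

This applies to all orbifolds $X/G$ with $G$ of prime order, such as $(T^2\times K3)/\Z_2$. It also applies to $T^6/G$ whenever the linear part of $G$ is abelian. In that case each $L_j$ is constant, and a singular curve that is not equisingular is a ramified quotient of an elliptic curve, and so rational.

\section{Two examples}

\subsection{The orbifold $T^6/\Z_4$}

In Joyce's example \cite[\S4]{Joyc1}, $\Z_4$ acts by $(z_1,z_2,z_3)\mapsto(-z_1,iz_2,iz_3)$. The singular set includes four rational curves of type $A_1$, each with four points modelled on $\C^3/\Z_4$. Each of these curves may be resolved, or smoothed with $\tau_p=-1$ at its four special points.

In the second case, at each special point $F_x$ is one rational surface with $\chi(F_x)=4$, and $M_x$ is homotopy equivalent to $\mathbb{RP}^2$. The three terms of \eq{defect} are $1,0$ and 2. So each smoothed curve lowers $\chi$ by 12, which accounts for the values $48,36,24,12,0$.

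\subsection{The orbifold $T^6/\Z_2^2$}

Let $Z=(T^2\times T^2\times T^2)/\Z_2^2$, where $\Z_2^2$ changes the signs of pairs of coordinates. Then $\rho(Z)=3$ and $\chi(\tilde Z)=96$. There are 48 rational curves of type $A_1$. They fall into three families, indexed by the pairs $jk$, $ik$ and $ij$ for $1\le i,j,k\le4$, and meet in threes at 64 points $p_{ijk}$. Each curve has one exceptional divisor over it.

Give $\R^{48}$ the corresponding coordinates $a_{jk},b_{ik},c_{ij}$. Consider the 48 coordinate hyperplanes, together with the 256 hyperplanes
\begin{equation}
a_{jk}\pm b_{ik}\pm c_{ij}=0.
\label{hyp}
\end{equation}
An intersection $V$ of some of these 304 hyperplanes is called a {\it flat}. Let $s(V)$ be the number of coordinate hyperplanes containing $V$, and $n(V)$ the number of hyperplanes \eq{hyp} containing~$V$.

Let $Y$ be a desingularization, with $Z'$ and $\tilde Z'$ as in Theorem \ref{redthm}. As $Z$ is $\Q$-factorial, $Z'$ has a relatively ample divisor which is exceptional. Minus its pullback to $\tilde Z'$ has nonnegative coefficients, and these form a vector in $\R^{48}$. Let $V$ be the smallest flat containing this vector.

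Near $p_{ijk}$, the orbifold is the toric variety of a lattice triangle whose only lattice points are its vertices and the midpoints of its sides. Write $a,b,c$ for $a_{jk},b_{ik},c_{ij}$. Then $Z'$ is given by the domains of linearity of the least concave function with value 0 at the vertices and values $a,b,c$ at the midpoints. Up to permuting $a,b,c$, the following table lists the cases in which $Z'$ has a point $x$ over $p_{ijk}$ that is neither smooth nor locally a product.
\begin{center}
\begin{tabular}{llccc}
coefficients & singularity at $x$ & $\Phi\supset\Phi_0$ & $\epsilon_x$ & equations \eq{hyp} holding\\ \hline
$a=b+c$, $bc>0$ & $x_1x_2=x_3x_4$ & $A_1\supset\emptyset$ & 2 & 1\\
$a=0$, $b=c>0$ & $x_1x_2=x_3x_4^2$ & $A_2\supset A_1$ & 4 & 2\\
$a=b=c=0$ & $x_1x_2x_3=x_4^2$ & $D_4\supset3A_1$ & 8 & 4
\end{tabular}
\end{center}
To find $\epsilon_x$ in the first two rows, take $z=x_3-x_4$. Then $w=1$, and each root outside $\Phi_0$ has $\val=1$. In the last row take $z=x_1+x_2+x_3$. By homogeneity the 18 roots outside $\Phi_0$ have $\val=\frac12$, and $\dim\h^w=b^2(F_x)=3$.

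Thus $\sum\epsilon_x=2n(V)$. Also $Z'$ has $s(V)$ singular curves, all rational and of type $A_1$. So Theorem \ref{cdvthm} gives $\chi(Y)=96+4s(V)-2n(V)$. A combination of exceptional divisors is pulled back from $Z'$ if and only if its piecewise linear function is linear on each of the domains above, that is, if and only if its coefficients lie in $V$. Hence $\rho(Z')=3+\dim V$.

Conversely, let $V$ be a flat with $s(V)=0$. The arrangement is preserved by changing the signs of coordinates. After such a change, $V$ contains a rational vector with positive entries that lies in no smaller flat. This vector defines a partial resolution $Z'$ with $n(V)$ nodes and no other singularities. The classes of the exceptional curves over the nodes are, up to sign, the linear forms \eq{hyp} vanishing on $V$. Applying the criterion of Friedman and Tian for smoothing nodes \cite{Frie,Tian,RoTh}, we arrive at:

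\begin{thm} Every desingularization $Y$ of\/ $T^6/\Z_2^2$ has
\[
h^{1,1}(Y)=3+\dim V,\qquad h^{2,1}(Y)=\dim V+n(V)-2s(V)-45,
\]
where $V$ is the flat associated to it above. Up to changes of sign, a flat with\/ $s(V)=0$ occurs if and only if the forms \eq{hyp} vanishing on $V$ satisfy a linear relation with all coefficients nonzero.
\label{t6thm}
\end{thm}

The flats $\R^{48}$ and $\{0\}$ give the pairs $(h^{1,1},h^{2,1})=(51,3)$ and $(3,115)$ of Vafa and Witten. For another example, impose $a_{jk}=b_{ik}+c_{ij}$ for all $i,j,k$. Then $\dim V=11$ and $n(V)=64$. The alternating sum of these forms over any $2\times2\times2$ block of indices is zero, so this flat occurs, and gives the pair $(14,30)$.

\section{Exceptional holonomy}

Let $G\subset Spin(7)$ be the quaternion group of order 8, acting on $\R^8=\C^4$ by
\[
(z_1,\dots,z_4)\mapsto(iz_1,\dots,iz_4),\qquad(z_1,\dots,z_4)\mapsto(\bar z_2,-\bar z_1,\bar z_4,-\bar z_3).
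\]
As $G$ has five conjugacy classes, \eq{dhvw} predicts that a desingularization of $\R^8/G$ has $\chi=5$. Joyce \cite[\S7]{Joyc1}, \cite{Joyc2} constructed desingularizations with $\chi=2$, which are free $\Z_2$-quotients of Calabi's metric on $K_{\CP^3}$. He left open whether any other desingularization agrees with the prediction. We show that no ALE one does, by extending the symmetries of the cone, as Karigiannis and Lotay \cite{KaLo} did for $G_2$-manifolds.

Let $M$ be a complete 8-manifold with a torsion-free $Spin(7)$-structure $\Theta$, which is ALE and asymptotic to $\R^8/G$. That is, outside a compact set $M$ is identified with the end of $\R^8/G$, and $\nabla^k(\Theta-\Theta_0)=O(r^{-8-k})$ for all $k\ge0$. The subgroup $Sp(2)\subset SU(4)\subset Spin(7)$ commutes with $G$, and is transitive on~$S^7$.

Let $v_0$ be a linear vector field in $\mathfrak{sp}(2)$, cut off to the end of $M$. The operator $\nabla^*\nabla$ is an isomorphism between the H\"older spaces of weights $-5$ and $-7$. So there is a harmonic vector field $v=v_0+O(r^{-5})$. As $M$ is Ricci-flat and $\Theta$ is parallel, the Hodge Laplacian kills $\iota_v\Theta$, and hence also $\eta=d(\iota_v\Theta)=\mathcal L_v\Theta$.

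Now $\eta=O(r^{-6})$, so integration by parts gives $d^*\eta=0$. Since $\eta$ is exact and $H^3(S^7/G,\R)=0$, it has a primitive that is $O(r^{-5})$. Integrating by parts again gives $\eta=0$, so $v$ is a Killing field. A decaying Killing field is zero by the maximum principle, so $v_0\mapsto v$ respects brackets. Thus $Sp(2)$ acts on~$M$.

The orbits near infinity are hypersurfaces transverse to the radial direction, and so they are diffeomorphic to $S^7/G$. The principal isotropy group $H$ therefore has $Sp(2)/H^0\cong S^7$ and $H/H^0\cong G$. Up to conjugacy, $H=Sp(1)\times G\subset Sp(1)\times Sp(1)$. As $M$ has one end, it is a vector bundle $Sp(2)\times_K\R^{l+1}$, where $K\supset H$ and $K/H\cong S^l$.

If $l=0$ then a double cover of $M$ has two ends. By the Cheeger--Gromoll theorem it is a cylinder, which contradicts Euclidean volume growth. If $l\ge2$ then $K$ is $Sp(1)\times Sp(1)$ or $Sp(2)$, and $K/H$ is not a sphere. So $l=1$ and $K=Sp(1)\times U(1)G$, where $U(1)\subset Sp(1)$ is one of the three circles normalized by $G$. These three are conjugate under the normalizer of $G$, so $M$ is unique up to diffeomorphism. It retracts onto $Sp(2)/K=\CP^3/\Z_2$. We have proved:

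\begin{thm} Every ALE $Spin(7)$-manifold asymptotic to $\R^8/G$ is diffeomorphic to Joyce's example $K_{\CP^3}/\Z_2$. In particular it has Euler characteristic $2$, and none has the value $5$ predicted by \eq{dhvw}.
\end{thm}

\section{Some open questions}

Theorem \ref{orbthm} shows that the number \eq{dhvw} is the maximum of the Euler characteristic over all desingularizations of a Calabi-Yau orbifold, and that it singles out the crepant resolutions. Three questions remain that we have not been able to settle.

Firstly, mirror symmetry suggests that $h^{2,1}(Y)\ge h^{2,1}(\tilde Z)$ should always hold. We have proved this only under the hypothesis of Theorem \ref{h21thm}. Secondly, a divisor with $q(E)\ge2$ contracted to a point makes a negative contribution to \eq{defect}. This never happens for orbifolds, but for general canonical singularities we do not know whether the other terms always outweigh it. Thirdly, Theorem \ref{t6thm} reduces the Hodge numbers of desingularizations of $T^6/\Z_2^2$ to an explicit finite list of candidates, but it decides which flats occur only when $s(V)=0$.

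\end{document}
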